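\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{braket}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Decoy-state quantum key distribution beyond the single-photon limit\\ based on double-click statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decoy-state method certifies the part of a BB84 key that comes from vacuum and single-photon pulses.
Refinements of its statistics approach the rate for exactly known single-photon parameters, which is usually taken as the theoretical limit.
In this work, we exceed this limit with the same states, detectors, and sifting.
We show that double clicks in rounds with mismatched bases certify secret key from two-photon pulses.
We derive a closed-form finite key length, secure against coherent attacks, whose two-photon term can be added to the best existing single-photon estimates.
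We also construct matching attacks.
For a pure-loss channel of transmittance $\eta\le0.71$, the optimal rate over all post-processing procedures with announced bases is exactly $\max_\mu e^{-\mu}(\eta\mu+\eta^2\mu^2/2)$, which is 28\% above the single-photon limit at 3~dB of total loss.
With misalignment and dark counts, our bound on the eavesdropper's uncertainty is exact in an explicit range of parameters.
\end{abstract}
\maketitle

\section{Introduction}

Most systems for quantum key distribution (QKD) run the BB84 protocol~\cite{BB84} with phase-randomized laser pulses.
Some pulses carry several photons, and an eavesdropper (Eve) may keep one of them until the basis is public~\cite{PNS}.
The accepted remedy has two parts.
All multiphoton pulses are written off as known to Eve~\cite{GLLP}.
The sender (Alice) also varies the intensity at random, so that she and the receiver (Bob) can estimate the number of single-photon key bits and their error rate~\cite{Hwang,Wang,LMC,MQZL}.

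For a finite number of pulses these estimates are statistical.
Trushechkin, Kiktenko, and Fedorov~\cite{TKF} obtained them from the central limit theorem and compared the result with a theoretical limit, the key rate for exactly known single-photon parameters.
Rigorous and increasingly sharp estimates have been based on Hoeffding and Chernoff bounds~\cite{Lim,ZZRM}, exact tails and a joint treatment of the counts~\cite{MZC,MZSC}, and R\'enyi entropies~\cite{KBT}.
Sharper statistics alone can only close the gap to the limit: if just gains and error rates are recorded, the photon number splitting attack attains it~\cite{Review}.

Bob, however, also observes double clicks.
They have long been proposed as an alarm for photon number splitting~\cite{Felix,CBL}, although without decoy states Eve can imitate them~\cite{LJ}.
Refs.~\cite{Biswas,Sharma} add multiphoton terms to the asymptotic rate on the premise that monitoring coincidences excludes such attacks, which restricts Eve.
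Two-photon key is known for the different sifting rule of SARG04~\cite{TamakiLo}.
The closest work is that of Li and L\"utkenhaus~\cite{LiLut}.
They found multiphoton contributions at low loss numerically, for unbalanced phase-encoded BB84 with infinitely many pulses and decoys.
We are not aware of an earlier analytic or finite-key bound of this kind for standard BB84 under general attacks, or of a matching upper bound.

In the present work, we provide both.
Our key length, Eq.~(\ref{eq:len}), contains two-photon terms and relies on no Gaussian approximation.
Its main new term needs only the usual signal and decoy intensities and can be added to the estimates of Refs.~\cite{Lim,ZZRM,MZC,MZSC}.
The gain is linear in the number of pulses, so for long blocks the key is longer than any single-photon analysis allows.
The resulting rates, Eqs.~(\ref{eq:S}) and (\ref{eq:cap}), are tight in the ranges given in Sec.~\ref{sec:tight}.

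The paper is arranged as follows.
Sec.~\ref{sec:ppp} specifies the protocol and states the key length.
Sec.~\ref{sec:proc} derives the estimates that enter it.
Sec.~\ref{sec:comp} compares the result with the theoretical limit, and Sec.~\ref{sec:tight} gives the matching attacks.
Sec.~\ref{sec:concl} concludes, and the Appendix completes the security proof.

\section{QKD post-processing procedure}\label{sec:ppp}

Alice sends $N$ pulses.
For each she independently chooses an intensity $\alpha$ with probability $p_\alpha$, a basis $a\in\{Z,X\}$ with probability $p_a$, and a uniform bit $z$.
The pulse is in the state $\ket{z_a}^{\otimes n}$, where $n$ is Poisson distributed with mean $\alpha$.
The intensities are the signal $\mu$ and two decoys, $0\le\lambda<\nu<\mu$.
A third decoy $\nu'\in(\lambda,\nu)$ is optional.

Bob chooses a basis $b$ with probability $p_b$ and uses two identical threshold detectors.
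As usual, their losses and dark counts are attributed to Eve.
He may receive any number $m$ of photons in any number of modes.
For $m\ge1$, a single click with result $z$ corresponds to the projector $P^b_z=(\ket{z_b}\bra{z_b})^{\otimes m}$, acting trivially on the mode labels, and a double click to $P^b_{01}=1-P^b_0-P^b_1$.
There is no click exactly when $m=0$.

The following stages begin after all pulses have been measured.
\begin{enumerate}[(i)]
\item \textit{Sifting}: all intensities and bases are announced.
In rounds with $(\alpha,a,b)=(\mu,Z,Z)$, Bob says only whether there was a click.
The $K$ such rounds with a click, single or double, are the \textit{key rounds}.
In all other rounds, Alice's bit and Bob's click pattern are announced.

\item \textit{Information reconciliation}: Bob corrects his string to Alice's, and they verify the result by a hash tag.
The total number of bits exchanged, including the tag and the verdict, is a prescribed function ${\rm leak_{ec}}$ of the data announced in (i).

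\item \textit{Parameter estimation}: from the same data they compute the numbers $\hat r_j$ and $\hat w_j$, $j=0,1,2,3$, defined in Sec.~\ref{sec:proc}.

\item \textit{Privacy amplification}: they multiply the key by a uniformly random binary Toeplitz matrix with $l_{\rm sec}$ rows.
No key is produced if verification fails or $l_{\rm sec}\le0$.
\end{enumerate}

Let $h$ be the binary entropy.
For $w\ge0$ put
\begin{equation}
G(r,w)=(r+w)\left[1-h\left(\frac{w}{r+w}\right)\right]\quad\text{if } r>w,
\end{equation}
and $G(r,w)=0$ otherwise.
Our first result is the following.
\textit{If the key length is}
\begin{equation}\label{eq:len}
l_{\rm sec}=\Big\lfloor\sum_{j=0}^3G(\hat r_j,\hat w_j)-{\rm leak_{ec}}+2\log_2\varepsilon_{\rm pa}\Big\rfloor,
\end{equation}
\textit{then, for every $N$ and every attack, the protocol is composably secure with total failure probability}
\begin{equation}\label{eq:eps}
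\varepsilon_{\rm qkd}=\varepsilon_{\rm ver}+\varepsilon_{\rm aut}+\varepsilon_{\rm pa}+\varepsilon_{\rm decoy}.
\end{equation}
The four terms refer to verification, authentication, privacy amplification, and the statistical estimates, as in Ref.~\cite{TKF}.
In Eq.~(\ref{eq:len}), $j=0$ and $j=1$ give the familiar vacuum and single-photon contributions.
The terms $j=2$ and $j=3$ are new and come from two-photon pulses.

\begin{remark}\label{rem:addon}
Suppose that another analysis computes from the announced data lower bounds $\hat n_0,\hat n_1$ on the numbers of vacuum and single-photon key rounds, and an upper bound $\hat e_1\le1/2$ on the single-photon phase error rate.
Then the terms $j=0,1$ may be replaced by $\hat n_0+\hat n_1[1-h(\hat e_1)]$, with the failure probability of these bounds counted in $\varepsilon_{\rm decoy}$ (see the Appendix).
The term $j=2$ is thus an addition to the existing formulas, and its only cost is a share of $\varepsilon_{\rm decoy}$.
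It uses no $Z$--$Z$ bits.
If $j=3$ is dropped, the key may therefore be taken from all intensities, with $\tau_n$ below summed over them.
\end{remark}

\section{Decoy-state statistics processing}\label{sec:proc}

We use the complementarity approach~\cite{Koashi}.
In a round with settings $(\mu,Z,Z)$, Alice could prepare $2^{-1/2}\sum_z\ket z\ket{z_Z}^{\otimes n}$ and keep the first qubit, and Bob could at first test only for the vacuum.
This changes neither the announcements nor Eve's state.
Measuring the qubit in the $Z$ basis gives the key bit.
In the \textit{virtual experiment} Alice instead measures it in the $X$ basis.
The result $x$ corresponds to emitting the unnormalized vector
\begin{equation}
\xi_{n,x}=\tfrac12\big(\ket0^{\otimes n}+(-1)^x\ket1^{\otimes n}\big).
\end{equation}
Bob is told $n$ and tries to guess $x$.

For $n=2$ we have $\xi_{2,0}=\phi^+/\sqrt2$ and $\xi_{2,1}=\phi^-/\sqrt2$, where
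\begin{equation}\label{eq:bell}
\begin{split}
\phi^+&=(\ket{00}+\ket{11})/\sqrt2=(\ket{++}+\ket{--})/\sqrt2,\\
\phi^-&=(\ket{00}-\ket{11})/\sqrt2=(\ket{+-}+\ket{-+})/\sqrt2,\\
\psi&=(\ket{01}+\ket{10})/\sqrt2=(\ket{++}-\ket{--})/\sqrt2.
\end{split}
\end{equation}
In the $X$ basis, $\phi^-$ always gives a double click and $\phi^+$ never does.
\textit{For two photons, the double click is the measurement complementary to the key.}

Let $\Pi$ project onto the states with $m=2$ and polarization $\phi^+$.
It is orthogonal to $P^X_{01}$.
In the virtual experiment Bob measures in the $X$ basis if $n=1$, and measures $\{P^X_{01},\Pi,1-P^X_{01}-\Pi\}$ if $n=2$.
He makes a guess in four classes of key rounds:
\begin{center}
\begin{tabular}{cccc}
\hline
class $j$ & photons $n$ & Bob's result & guess for $x$\\
\hline
0 & 0 & any click & 0\\
1 & 1 & single click in $X$ & the result\\
2 & 2 & double click in $X$ & 1\\
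3 & 2 & $\Pi$ & 0\\
\hline
\end{tabular}
\end{center}
Let $r_j$ and $w_j$ count the right and wrong guesses in class $j$.
We need estimates $\hat r_j\le r_j$ and $\hat w_j\ge w_j$.
Since $\xi_{0,1}=0$, we have $w_0=0$ and set $\hat w_0=0$.

We do not assume that the rounds are independent.
Fix a round, and condition on the complete records of all earlier rounds of the virtual experiment.
Eve's attack is a channel acting on all $N$ pulses.
Insert into it the recorded inputs and projectors for the earlier rounds, and the average input and the identity for the later ones.
Then divide by the probability of the earlier records.
What remains is a completely positive map from the input to the output of the fixed round.
It need not preserve the trace, but it does not depend on the settings of this round.
Let $V$ be its Stinespring operator.

The \textit{yield} of an event for $n$ photons is $\|PV\ket{z_a}^{\otimes n}\|^2$ averaged over $z$, where $P$ is the projector of the event.
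We use the following yields.
\begin{itemize}
\item For $a=b=X$: $C_n$ (only the right detector fires), $E_n$ (only the wrong one fires), $\delta_n$ (both fire), and $Y_n=C_n+E_n+\delta_n$.
\item For $a=Z$, $b=X$: $D_n$ (both fire).
\item For $a=b=Z$: $B_n$ (the wrong detector fires, alone or not).
\end{itemize}
Put $\tau_n=p_\mu p_Z^2e^{-\mu}\mu^n/n!$.
Write the conditional probabilities of a right and a wrong guess in class $j$ as $\tau_n\rho_j$ and $\tau_n\omega_j$, with $n$ from the table.
Since $\xi_{1,x}=\ket{x_X}/\sqrt2$,
\begin{equation}\label{eq:c01}
\rho_0=Y_0,\qquad\rho_1=C_1,\qquad\omega_1=E_1.
\end{equation}

Consider class 2.
Let $f=V\xi_{2,0}$ and $g=V\xi_{2,1}$, so that $V\ket{00}=f+g$ and $V\ket{11}=f-g$.
Then $\rho_2=\|P^X_{01}g\|^2$ and $\omega_2=\|P^X_{01}f\|^2$.
The parallelogram identity and Eq.~(\ref{eq:bell}) give
\begin{equation}
D_2=\rho_2+\omega_2,\qquad\delta_2=\omega_2+\tfrac12\|P^X_{01}V\psi\|^2.
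\end{equation}
Hence
\begin{equation}\label{eq:c2}
\rho_2\ge D_2-\delta_2,\qquad\omega_2\le\delta_2.
\end{equation}
As in the loss-tolerant analysis of single photons~\cite{LT}, we have used mismatched bases and a linear dependence among the emitted states.

Now consider class 3, where $\rho_3=\|\Pi f\|^2$ and $\omega_3=\|\Pi g\|^2$.
Put $\zeta=P^Z_0-P^Z_1$ and
\begin{equation}
\chi=P^Z_0(f-g)-P^Z_1(f+g)=\zeta f-(P^Z_0+P^Z_1)g.
\end{equation}
Then
\begin{equation}\label{eq:B2}
B_2=\tfrac12\|\chi\|^2+\|P^Z_{01}f\|^2+\|P^Z_{01}g\|^2.
\end{equation}
For $m=2$, the operator $\zeta$ exchanges $\phi^+$ and $\phi^-$ and annihilates their orthogonal complement.
So $\|\Pi\zeta f\|^2\le\omega_2$.
From $\Pi g=\Pi\zeta f-\Pi\chi$ we obtain
\begin{equation}\label{eq:c3w}
\omega_3\le2\delta_2+4B_2.
\end{equation}

To bound $\rho_3$ we must control $m\ge3$, where no state avoids double clicks in both bases (cf.\ Refs.~\cite{KAYI,Trushechkin}).
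The overlap matrix of $\ket0^{\otimes m},\ket1^{\otimes m}$ with $\ket+^{\otimes m},\ket-^{\otimes m}$ has rows $2^{-m/2}(1,1)$ and $2^{-m/2}(1,(-1)^m)$.
Its norm is $2^{(1-m)/2}$ for odd $m$ and $2^{1-m/2}$ for even $m$, hence at most $1/2$ for $m\ge3$.
The sum of the single-click projectors of the two bases is then at most $3/2$, that is, $P^Z_{01}+P^X_{01}\ge1/2$.
The vector $P^X_{01}\zeta f$ has no part with $m\le1$, and its part with $m=2$ has squared norm $\rho_3$.
Its remaining part is no longer than the part of $f$ with $m\ge3$.
Therefore
\begin{equation}\label{eq:u}
\|P^X_{01}\zeta f\|^2\le\rho_3+2\omega_2+2\|P^Z_{01}f\|^2.
\end{equation}
Next, $P^X_{01}g=P^X_{01}\zeta f+P^X_{01}(P^Z_{01}g-\chi)$, and $\chi$ is orthogonal to $P^Z_{01}g$.
For any fixed $t\in(0,1)$, the inequality $(1-t)\|u+v\|^2\le\|u\|^2+\|v\|^2/t$ gives
\begin{equation}
(1-t)\rho_2\le\|P^X_{01}\zeta f\|^2+\big(\|P^Z_{01}g\|^2+\|\chi\|^2\big)/t.
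\end{equation}
With Eqs.~(\ref{eq:c2}), (\ref{eq:B2}), and (\ref{eq:u}), this becomes
\begin{equation}\label{eq:c3r}
\rho_3\ge(1-t)(D_2-\delta_2)-2\delta_2-2B_2/t.
\end{equation}

We now bound the yields by means of the decoys.
For a sequence of yields $y_n\ge0$ put $F_y(\alpha)=\sum_ny_n\alpha^n/n!$.
The conditional probability that a round has settings $(\alpha,a,b)$ and shows the corresponding event is $p_\alpha p_ap_be^{-\alpha}F_y(\alpha)$.
Let $F_y[\alpha_0,\dots,\alpha_k]$ denote a divided difference.
The divided difference of $\alpha^n$ is zero for $n<k$, and otherwise it is the sum of all monomials of degree $n-k$ in $\alpha_0,\dots,\alpha_k$.
Comparing the coefficients of each $y_n$ gives bounds of the standard type~\cite{MQZL}:
\begin{equation}\label{eq:dec1}
\begin{split}
Y_0&\ge F_Y(\lambda)-\lambda F_Y[\lambda,\nu],\\
C_1&\ge F_C[\lambda,\nu]-(\lambda+\nu)F_C[\lambda,\nu,\mu],\\
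E_1&\le F_E[\lambda,\nu].
\end{split}
\end{equation}
Similarly, for $y=\delta$ and $y=B$ we may use either of
\begin{equation}\label{eq:dec2}
y_2\le2F_y(\nu)/\nu^2,\qquad y_2\le2F_y[\lambda,\nu',\nu],
\end{equation}
the second being available with the optional decoy.

For $n=0$ and $n=1$, Alice's average state does not depend on her basis, so $D_n=\delta_n$.
These terms cancel in $F_D-F_\delta$.
Moreover,
$\sum_{n\ge3}D_n\nu^n/n!\le(\nu/\mu)^3[F_D(\mu)-D_2\mu^2/2]$.
It follows that
\begin{equation}
F_D(\nu)-F_\delta(\nu)-(\nu/\mu)^3F_D(\mu)\le\frac{\nu^2}2\Big(D_2-\delta_2-\frac\nu\mu D_2\Big).
\end{equation}
Using $D_2\ge D_2-\delta_2$ in the last term, we find
\begin{equation}\label{eq:dec3}
D_2-\delta_2\ge\frac{2\mu}{\nu^2(\mu-\nu)}\Big[F_D(\nu)-F_\delta(\nu)-(\nu/\mu)^3F_D(\mu)\Big].
\end{equation}

Let $k$ run over the possible announcements in a round with settings other than $(\mu,Z,Z)$.
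Let $P_k$ be the conditional probability of $k$, and $N_k$ the number of its occurrences.
Substitute Eqs.~(\ref{eq:dec1}), (\ref{eq:dec2}), and (\ref{eq:dec3}) into Eqs.~(\ref{eq:c01}), (\ref{eq:c2}), (\ref{eq:c3w}), and (\ref{eq:c3r}), and express each $F_y(\alpha)$ through the $P_k$.
This gives seven inequalities of the form
\begin{equation}\label{eq:lin}
\tau_n\rho_j\ge\sum_ku_{jk}P_k\quad(j=0,\dots,3),\qquad
\tau_n\omega_j\le\sum_kv_{jk}P_k\quad(j=1,2,3).
\end{equation}
The coefficients depend only on the protocol parameters, and the inequalities hold in every round for every history.

It remains to pass from probabilities to counts.
We use a test supermartingale, as is done for Bell tests~\cite{ZGK}.
For each inequality fix in advance a number $s\in(0,1)$ with all $s|u_{jk}|<1$, or all $s|v_{jk}|<1$, respectively.
With $\varepsilon=\varepsilon_{\rm decoy}/7$, define
\begin{equation}\label{eq:est}
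\hat r_j=\frac{\sum_kN_k\ln(1+su_{jk})-\ln(1/\varepsilon)}{-\ln(1-s)},\qquad
\hat w_j=\max\left\{0,\frac{\ln(1/\varepsilon)-\sum_kN_k\ln(1-sv_{jk})}{\ln(1+s)}\right\}.
\end{equation}
To justify the first formula, assign to a round the factor $1+su_{jk}$ if $k$ occurs, $1-s$ if it is a right guess in class $j$, and $1$ otherwise.
These cases are mutually exclusive.
By Eq.~(\ref{eq:lin}) each factor has conditional mean at most 1, so the product of all $N$ factors has mean at most 1.
By Markov's inequality it is below $1/\varepsilon$ except with probability $\varepsilon$.
Taking the logarithm gives $r_j\ge\hat r_j$.
The factors $1-sv_{jk}$ and $1+s$ give $w_j\le\hat w_j$ in the same way.
Thus
\begin{equation}\label{eq:good}
\Pr[\,r_j\ge\hat r_j\text{ and }w_j\le\hat w_j\text{ for all }j\,]\ge1-\varepsilon_{\rm decoy}.
\end{equation}

\begin{remark}
Double clicks are rare, so it matters that Eq.~(\ref{eq:good}) holds for counts of any size.
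The Gaussian intervals of Ref.~\cite{TKF} do not have this property.
For the worst case considered there, $10^8$ pulses with gain $10^{-7}$, no click occurs with probability about $e^{-10}\approx4.5\times10^{-5}$.
The Gaussian upper bound on the gain is then zero, and hence wrong.
\end{remark}

\section{Comparison with the theoretical limit}\label{sec:comp}

We take the usual model of the line.
Each photon independently survives with probability $\eta$, which includes the detector efficiency.
It is then depolarized, so that it reaches the wrong detector with probability $e_{\rm d}\le1/2$.
Each detector has dark count probability $p_{\rm d}=1-\bar p$.
Dark counts fit the description in Sec.~\ref{sec:ppp}: one dark count is an unpolarized photon in an extra mode, and two are a polarization singlet in extra modes.
The yields are
\begin{equation}
\begin{aligned}
Y_n&=1-\bar p^2(1-\eta)^n,& D_n&=2-Y_n-2\bar p(1-\eta/2)^n,\\
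C_n&=\bar p(1-\eta e_{\rm d})^n-1+Y_n,& E_n&=\bar p(1-\eta+\eta e_{\rm d})^n-1+Y_n,
\end{aligned}
\end{equation}
and they are the same with the bases exchanged.
In particular,
\begin{equation}\label{eq:contrast}
D_2-\delta_2=\tfrac12\bar p\,\eta^2(1-2e_{\rm d})^2,\qquad
\delta_2\le2e_{\rm d}(1-e_{\rm d})\eta^2+2\eta p_{\rm d}+p_{\rm d}^2.
\end{equation}

Let $L$ be the leakage of reconciliation per round with settings $(\mu,Z,Z)$.
The theoretical limit is $S^*-L$ bits per pulse, where~\cite{LMC}
\begin{equation}\label{eq:limit}
S^*=e^{-\mu}\big\{Y_0+\mu Y_1[1-h(e_1)]\big\},\qquad e_1=(E_1+\delta_1/2)/Y_1.
\end{equation}
This is the limit used in Ref.~\cite{TKF}, raised by including the vacuum term and removing the sifting loss.

\textit{With three decoys, Eq.~(\ref{eq:len}) attains every rate below $S-L$, where}
\begin{equation}\label{eq:S}
S=e^{-\mu}\Big\{Y_0+\mu\,G(C_1,E_1)+\frac{\mu^2}2\,G(D_2-\delta_2,\delta_2)\Big\}.
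\end{equation}
Indeed, take $s=N^{-1/2}$ and let $N\to\infty$ with the other parameters fixed.
By the law of large numbers, $\hat r_j/N$ and $\hat w_j/N$ tend to the right-hand sides of Eq.~(\ref{eq:lin}).
Now let $p_\mu,p_Z\to1$ and $\nu\to0$.
The bounds (\ref{eq:dec1}), (\ref{eq:dec3}), and the second bound in (\ref{eq:dec2}) become equalities.
Since $G$ is continuous and homogeneous, the terms $j=0,1,2$ give $S$, and the term $j=3$ is nonnegative.

By concavity of $h$, we have $G(C_1,E_1)\ge Y_1[1-h(e_1)]$.
Hence $S>S^*$ for every $\mu$ whenever $D_2>2\delta_2$.
By Eq.~(\ref{eq:contrast}), this holds, for example, for all $\eta>0$ if $e_{\rm d}\le5\%$ and $p_{\rm d}\le\eta/10$.
Without dark counts it holds for $e_{\rm d}<14.6\%$, and
\begin{equation}
S-S^*=\tfrac14\eta^2\mu^2e^{-\mu}\big[1-h\big(4e_{\rm d}(1-e_{\rm d})\big)\big].
\end{equation}

For a pure-loss channel ($e_{\rm d}=p_{\rm d}=0$), we have $\delta_n=E_n=B_n=0$ and $L=0$.
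Then two decoys suffice, because the first bound in (\ref{eq:dec2}) is exact.
As $t\to0$, class 3 contributes as much as class 2, namely $D_2=\eta^2/2$.
\textit{The pure-loss rate is therefore at least}
\begin{equation}\label{eq:cap}
R(\eta)=\max_\mu e^{-\mu}\Big(\eta\mu+\frac{\eta^2\mu^2}2\Big)
=\eta\big(\eta+\sqrt{1+\eta^2}\big)\exp\Big(-1-\frac{\sqrt{1+\eta^2}-1}\eta\Big).
\end{equation}
The theoretical limit in this case is $\eta/e$.
Equation~(\ref{eq:cap}) exceeds it by 5\% at $\eta=0.1$, by 28\% at $\eta=0.5$, and by 40\% at $\eta=0.7$.

The gain is present at practical block sizes, as a direct substitution into Eq.~(\ref{eq:est}) shows.
Take $N=10^{10}$, $\eta=0.3$, $e_{\rm d}=1\%$, $p_{\rm d}=0$, $\mu=0.7$, $\nu=0.2$, $p_\mu=0.85$, $p_\nu=0.1$, $p_Z=0.9$, and $\varepsilon=10^{-12}$.
With the first bound in (\ref{eq:dec2}), class 2 involves three kinds of double clicks:
\begin{center}
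\begin{tabular}{cccc}
\hline
$(\alpha,a,b)$ & mean of $N_k$ & $u_{2k}$ & $v_{2k}$\\
\hline
$(\nu,Z,X)$ & $7.861\times10^4$ & $795.8$ & 0\\
$(\nu,X,X)$ & $345.9$ & $-7162$ & $5116$\\
$(\mu,Z,X)$ & $7.600\times10^6$ & $-3.600$ & 0\\
\hline
\end{tabular}
\end{center}
At these counts, $s=4\times10^{-5}$ gives $\hat r_2\approx3.06\times10^7$, and $s=8\times10^{-5}$ gives $\hat w_2\approx2.62\times10^6$.
So $G(\hat r_2,\hat w_2)\approx2.0\times10^7$ bits are added to the key.
With leakage 1.15 times the Shannon value, the theoretical limit allows $Np_\mu p_Z^2(S^*-L)\approx5.4\times10^8$ bits from the same signal pulses.
The increase over any single-photon analysis of these pulses is thus more than 3\%.
The parameters have not been optimized.

\section{Tightness of the key rates}\label{sec:tight}

We first show that Eq.~(\ref{eq:cap}) cannot be improved.
\textit{Let the channel be pure loss with $\eta\le(6-\sqrt6)/5\approx0.71$.
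For any distribution of intensities and bases, and any post-processing that makes them public, the asymptotic key rate is at most $R(\eta)$.}
Two-way communication and preprocessing are allowed here.

Eve measures $n$.
For $n\le2$ she forwards each photon with probability $\eta$ and keeps the others.
For $n\ge3$ she forwards no photon, one photon, or $n-1$ photons, and keeps the rest.
This causes no errors, and single clicks in the wrong basis are uniformly random.
So she only has to match $Y_n$ and $D_n$.
In the wrong basis, $m\ge1$ photons give a double click with probability $1-2^{1-m}$.
She can therefore match both numbers if $D_n/Y_n\le1-2^{2-n}$.

Let $J\sim{\rm Bi}(n,1-\eta)$ be the number of photons lost in the honest channel.
Then $D_n/Y_n=1-2^{1-n}\,\mathbb E[2^J\,|\,J<n]$, and the condition reads
\begin{equation}\label{eq:cond}
\mathbb E[2^J\,|\,J<n]\ge2.
\end{equation}
For $n=3$ this is $\eta^2\le6(1-\eta)^2$, which is our assumption.
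The ratio of the conditional distributions of $J$ for $n+1$ and for $n$ is proportional to $(n+1)/(n+1-J)$ for $J<n$ and is infinite at $J=n$.
It increases with $J$, so the left-hand side of Eq.~(\ref{eq:cond}) increases with $n$.
The attack thus reproduces all statistics for every intensity.

After the announcement Eve measures her photons in Alice's basis.
Let $T$ consist of the settings, $n$, $m$, and her result, and let $o$ be Bob's outcome.
The rounds are independent and identically distributed, so the key rate is at most the conditional mutual information $I(z;o|T)$~\cite{Maurer,AC}.
Given $T$, the variables $z$ and $o$ are independent if Eve holds a photon, if $m=0$, or if $a\ne b$.
Only $a=b$ with $m=n\in\{1,2\}$ remains, and it gives at most one bit.
Hence $I(z;o|T)\le\sum_\alpha p_\alpha e^{-\alpha}(\eta\alpha+\eta^2\alpha^2/2)\le R(\eta)$, as claimed.

We turn to the noisy line.
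\textit{Suppose that}
\begin{equation}\label{eq:regime}
\eta\le1/2,\qquad p_{\rm d}\le1/2,\qquad2\delta_2\le D_2\le2E_2.
\end{equation}
\textit{Then there is an attack that reproduces all click statistics for every intensity and leaves Eve with a conditional entropy of exactly $S$ per round with settings $(\mu,Z,Z)$.}
The entropy is that of Alice's bit, counted in key rounds only.
Thus $S-L$ is the exact Devetak--Winter rate~\cite{DW} of the protocol.
For $p_{\rm d}=0$, the condition $D_2\le2E_2$ follows from $\eta\le8e_{\rm d}/(1+8e_{\rm d})$.
The conditions (\ref{eq:regime}) hold for the setup of Ref.~\cite{TKF} ($\eta\le0.032$, $e_{\rm d}=1.5\%$, $p_{\rm d}=3\times10^{-7}$, dead time neglected) at all distances considered there.

Eve again measures $n$, and she keeps all ancillas.
For $n=0$ she imitates the dark counts, and the entropy is $Y_0$.

For $n=1$, with probability $\delta_1$ she keeps the photon and sends a singlet, which gives a double click in both bases.
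With probability $C_1+E_1$ she forwards the photon with independent bit and phase flips, each of probability $E_1/(C_1+E_1)$.
Otherwise she sends nothing.
The second branch is the standard optimal attack on BB84, so the entropy is $G(C_1,E_1)$.

For $n=2$ put $q=Y_2-D_2-\delta_2=C_2+E_2-D_2\ge0$.
In the basis $(\phi^+,\phi^-,\psi)$ define
\begin{equation}
M_1={\rm diag}(2\delta_2,\,2D_2-2\delta_2,\,0),\qquad
M_2={\rm diag}(\delta_2,\,\delta_2,\,2D_2-\delta_2),\qquad M_3=q\cdot1.
\end{equation}
The largest entry of their sum is $Y_2+D_2-2\delta_2$.
It is at most 1, because $1-Y_2=\bar p^2(1-\eta)^2\ge\bar p\eta^2/2\ge D_2-\delta_2$.
So Eve can apply the Kraus operators $\sqrt{M_i}$, sending nothing on the remaining outcome.
\begin{itemize}
\item On outcome 1 she keeps both photons and sends $\phi^-$.
This has probability $D_2$ for $a=Z$ and $\delta_2$ for $a=X$.
Bob gets a double click in $X$ or a random single click in $Z$.
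\item On outcome 2 she keeps both photons and sends $\psi$.
This has probability $\delta_2$ for $a=Z$ and $D_2$ for $a=X$.
Bob gets a double click in $Z$ or a random single click in $X$.
\item On outcome 3 she keeps one photon and forwards the other, depolarized to the error probability $(E_2-D_2/2)/q\in[0,1/2]$.
\end{itemize}
Summing the three cases reproduces $C_2,E_2,\delta_2$, and $D_2$ in both bases.
For $a=Z$, Eve's two states are orthogonal on outcomes 2 and 3.
On outcome 1 they are $\sqrt{\delta_2}\,\phi^+\pm\sqrt{D_2-\delta_2}\,\phi^-$.
The entropy is therefore $D_2[1-h(\delta_2/D_2)]=G(D_2-\delta_2,\delta_2)$.

For $n\ge3$ we use the fact that three copies of a BB84 state can be identified unambiguously with probability $1/2$ for each of the four states~\cite{DJL}.
With probability $2\eta^n$ Eve tries this.
She sends $n$ fresh copies on success and nothing on failure.
With probability $\binom nm\eta^m(1-\eta)^{n-m}$ she forwards $m$ photons, $1\le m\le n-1$.
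With the remaining probability $(1-\eta)^n-\eta^n\ge0$ she keeps all photons.
The output is exactly that of the pure-loss channel, and she then adds the depolarization and dark counts.
Her states for $z=0,1$ are orthogonal in every branch.
This includes failed identification, since an isometry preserves the orthogonality of the inputs and the successful branches are orthogonal.
These pulses contribute no entropy, and the total is $S$.

\section{Concluding remarks}\label{sec:concl}

We have shown that the single-photon limit of decoy-state BB84 can be exceeded by post-processing alone.
The key length is given by Eqs.~(\ref{eq:len}) and (\ref{eq:est}), and the asymptotic rates by Eqs.~(\ref{eq:S}) and (\ref{eq:cap}).

The relative gain is of order $\eta$.
It is substantial for short links with efficient detectors and is below one percent for the setup of Ref.~\cite{TKF}.
For that setup, Sec.~\ref{sec:tight} shows that no better bound on Eve's uncertainty follows from the click statistics.
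Our own estimates for $j=0,1$ are chosen for simplicity, and for short blocks those of Refs.~\cite{MZC,MZSC} should be inserted through Remark~\ref{rem:addon}.

Outside the ranges of Sec.~\ref{sec:tight} we prove only lower bounds.
The converse for a noisy line concerns the stated raw key, and does not cover noisy preprocessing or advantage distillation.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix. Derivation of the key length and the failure probability}

Here we deduce Eqs.~(\ref{eq:len}) and (\ref{eq:eps}) from Eq.~(\ref{eq:good}).
Verification and authentication contribute $\varepsilon_{\rm ver}+\varepsilon_{\rm aut}$ by composability~\cite{PR}.
It remains to bound the trace distance between Alice's key and a uniform key of the same length that is independent of Eve.
We adapt the proof of the leftover hash lemma~\cite{Renner}.
A dependence on the estimation failure probability that is linear, instead of a square root, was obtained in Ref.~\cite{TRT} and used in Ref.~\cite{MZSC}.
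We give a direct argument.

Fix the data $c$ announced in stage (i) and the independent seed of the verification hash.
Put $\Gamma=\sum_jG(\hat r_j,\hat w_j)$.
Let $x\in\{0,1\}^K$ be Alice's string in the virtual experiment, and let $y$ comprise the photon numbers and Bob's results.
Let $\mathcal T_y$ be the set of $x$ for which the event in Eq.~(\ref{eq:good}) holds.

We first count $\mathcal T_y$.
Define a product distribution $Q_y$ on $\{0,1\}^K$ as follows.
In each class with $\hat r_j>\hat w_j$, give Bob's guess the probability $1-\theta_j$, where $\theta_j=\hat w_j/(\hat r_j+\hat w_j)<1/2$.
In all other positions take a uniform bit.
For $x\in\mathcal T_y$, with the product over these classes and $0^0=1$,
\begin{equation}
2^KQ_y(x)=\prod_j[2(1-\theta_j)]^{r_j}(2\theta_j)^{w_j}\ge\prod_j[2(1-\theta_j)]^{\hat r_j}(2\theta_j)^{\hat w_j}=2^\Gamma.
\end{equation}
Hence $|\mathcal T_y|\le2^{K-\Gamma}$.
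For Remark~\ref{rem:addon}, let class 1 contain all single-photon key rounds, with a random guess on a double click, and take $\theta_1=\hat e_1$.
Its factor is then at least $2^{\hat n_1[1-h(\hat e_1)]}$, and the rest of the proof is unchanged.

Before the key rounds are measured, write the state conditioned on $c$ as $\Psi=\sum_{x,y}\ket{x_X}\ket{\psi_{xy}}$.
The vectors $\psi_{xy}$ belong to $\mathcal B\otimes\mathcal E$.
Here $\mathcal E$ is Eve's system, and $\mathcal B$ holds Bob's signals, the photon numbers, and all purifying systems.
Different $y$ correspond to orthogonal subspaces of $\mathcal B$.
Split $\Psi=\Psi_{\rm g}+\Psi_{\rm b}$ according to whether $x\in\mathcal T_y$, and put $\epsilon_c=\|\Psi_{\rm b}\|^2$.
By Eq.~(\ref{eq:good}), the mean of $\epsilon_c$ over $c$ is at most $\varepsilon_{\rm decoy}$.

Now let $z\in\{0,1\}^K$ be Alice's raw key, and put
$\gamma_z=\braket{z|\Psi_{\rm g}}=2^{-K/2}\sum_y\sum_{x\in\mathcal T_y}(-1)^{x\cdot z}\psi_{xy}$.
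The trace over $\mathcal B$ removes the cross terms in $y$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\Tr_{\mathcal B}\ket{\gamma_z}\bra{\gamma_z}\le2^{-K}\sum_y|\mathcal T_y|\sum_x\Tr_{\mathcal B}\ket{\psi_{xy}}\bra{\psi_{xy}}\le2^{-\Gamma}\rho_{\mathcal E}.
\end{equation}

For each $z$, Bob's actual measurement and the reconciliation are described by an isometry $U_z:\mathcal B\to\mathcal B'\otimes\mathcal M$.
The transcript $\mathcal M$ has ${\rm leak_{ec}}$ bits and is copied in $\mathcal B'$.
Regard $U_z\braket{z|\Psi_{\rm g}}$ and $U_z\braket{z|\Psi_{\rm b}}$ as matrices $\mathsf G_z$ and $\mathsf B_z$ from $\mathcal B'$ to $\mathcal M\otimes\mathcal E$.
Then $\mathsf G_z\mathsf G_z^\dagger$ is block diagonal in $\mathcal M$, and its blocks sum to $\Tr_{\mathcal B}\ket{\gamma_z}\bra{\gamma_z}$.
So
\begin{equation}\label{eq:dom}
\mathsf G_z\mathsf G_z^\dagger\le2^{{\rm leak_{ec}}-\Gamma}\sigma,\qquad
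\sigma=2^{-{\rm leak_{ec}}}1_{\mathcal M}\otimes\rho_{\mathcal E},\qquad\Tr\sigma=1.
\end{equation}
Eve's unnormalized state for the raw key $z$ is
\begin{equation}\label{eq:split}
\rho_z=\mathsf G_z(\mathsf G_z+\mathsf B_z)^\dagger+\mathsf B_z\mathsf G_z^\dagger+\mathsf B_z\mathsf B_z^\dagger.
\end{equation}

Let $H$ be the hashing matrix and $l=l_{\rm sec}$.
For a family of operators $O_z$ define the seminorm
\begin{equation}
\Delta(O)=\frac12\,\mathbb E_H\sum_{\kappa\in\{0,1\}^l}\Big\|\sum_z\big(\mathbf 1[Hz=\kappa]-2^{-l}\big)O_z\Big\|_1.
\end{equation}
The required trace distance is $\Delta(\rho)$.
The last term of Eq.~(\ref{eq:split}) is positive with total trace $\epsilon_c$, so it contributes at most $\epsilon_c$.

The other two terms have the form $O_z=\mathsf G_z\mathsf A_z^\dagger$ or its adjoint, with $\sum_z\|\mathsf A_z\|_2^2\le1$.
For an operator $O'$ with range in the support of $\sigma$, H\"older's inequality gives $\|O'\|_1\le\|\sigma^{-1/2}O'\|_2$.
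Apply this, and then the Cauchy--Schwarz inequality over $H$ and $\kappa$.
The cross terms with $z\ne z'$ vanish, because $\Pr[Hz=Hz']=2^{-l}$.
With Eqs.~(\ref{eq:dom}) and (\ref{eq:len}) we get
\begin{equation}
4\Delta(O)^2\le2^l\sum_z\|\sigma^{-1/2}\mathsf G_z\mathsf A_z^\dagger\|_2^2\le2^{\,l+{\rm leak_{ec}}-\Gamma}\le\varepsilon_{\rm pa}^2.
\end{equation}
Each of the two terms therefore contributes at most $\varepsilon_{\rm pa}/2$, and $\Delta(\rho)\le\varepsilon_{\rm pa}+\epsilon_c$.
The verdict of verification is part of $\mathcal M$, so discarding the key on failure cannot increase the distance.
Since $c$ is public, the total distance is the average over $c$.
It is at most $\varepsilon_{\rm pa}+\varepsilon_{\rm decoy}$, which proves Eq.~(\ref{eq:eps}).

\begin{thebibliography}{99}
\bibitem{BB84} C.H. Bennett and G. Brassard, in \textit{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} (1984), p. 175.
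\bibitem{PNS} G. Brassard, N. L\"utkenhaus, T. Mor, and B.C. Sanders, Phys. Rev. Lett. \textbf{85}, 1330 (2000).
\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, Quantum Inf. Comput. \textbf{4}, 325 (2004).
\bibitem{Hwang} W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901 (2003).
\bibitem{Wang} X.-B. Wang, Phys. Rev. Lett. \textbf{94}, 230503 (2005).
\bibitem{LMC} H.-K. Lo, X. Ma, and K. Chen, Phys. Rev. Lett. \textbf{94}, 230504 (2005).
\bibitem{MQZL} X. Ma, B. Qi, Y. Zhao, and H.-K. Lo, Phys. Rev. A \textbf{72}, 012326 (2005).
\bibitem{TKF} A.S. Trushechkin, E.O. Kiktenko, and A.K. Fedorov, arXiv:1702.08531.
\bibitem{Lim} C.C.W. Lim, M. Curty, N. Walenta, F. Xu, and H. Zbinden, Phys. Rev. A \textbf{89}, 022307 (2014).
\bibitem{ZZRM} Z. Zhang, Q. Zhao, M. Razavi, and X. Ma, Phys. Rev. A \textbf{95}, 012333 (2017).
\bibitem{MZC} V. Mannalath, V. Zapatero, and M. Curty, Phys. Rev. Lett. \textbf{135}, 020803 (2025).
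\bibitem{MZSC} V. Mannalath, V. Zapatero, X. Sixto, and M. Curty, arXiv:2612.24964.
\bibitem{KBT} L. Kamin, J. Burniston, and E.Y.-Z. Tan, arXiv:2504.12248.
\bibitem{Review} A.S. Trushechkin, E.O. Kiktenko, D.A. Kronberg, and A.K. Fedorov, arXiv:2101.10128.
\bibitem{Felix} S. F\'elix, N. Gisin, A. Stefanov, and H. Zbinden, arXiv:quant-ph/0102062.
\bibitem{CBL} J. Calsamiglia, S.M. Barnett, and N. L\"utkenhaus, arXiv:quant-ph/0107148.
\bibitem{LJ} N. L\"utkenhaus and M. Jahma, New J. Phys. \textbf{4}, 44 (2002).
\bibitem{Biswas} A. Biswas \textit{et al.}, arXiv:2008.07166.
\bibitem{Sharma} T. Sharma \textit{et al.}, arXiv:2402.19049.
\bibitem{TamakiLo} K. Tamaki and H.-K. Lo, Phys. Rev. A \textbf{73}, 010302(R) (2006).
\bibitem{LiLut} N.K.H. Li and N. L\"utkenhaus, Phys. Rev. Research \textbf{2}, 043172 (2020).
\bibitem{Koashi} M. Koashi, New J. Phys. \textbf{11}, 045018 (2009).
\bibitem{LT} K. Tamaki, M. Curty, G. Kato, H.-K. Lo, and K. Azuma, Phys. Rev. A \textbf{90}, 052314 (2014).
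\bibitem{KAYI} M. Koashi, Y. Adachi, T. Yamamoto, and N. Imoto, arXiv:0804.0891.
\bibitem{Trushechkin} A. Trushechkin, arXiv:2004.07809.
\bibitem{ZGK} Y. Zhang, S. Glancy, and E. Knill, Phys. Rev. A \textbf{84}, 062118 (2011).
\bibitem{Maurer} U.M. Maurer, IEEE Trans. Inf. Theory \textbf{39}, 733 (1993).
\bibitem{AC} R. Ahlswede and I. Csisz\'ar, IEEE Trans. Inf. Theory \textbf{39}, 1121 (1993).
\bibitem{DW} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461}, 207 (2005).
\bibitem{DJL} M. Du\v sek, M. Jahma, and N. L\"utkenhaus, Phys. Rev. A \textbf{62}, 022306 (2000).
\bibitem{PR} C. Portmann and R. Renner, Rev. Mod. Phys. \textbf{94}, 025008 (2022).
\bibitem{Renner} R. Renner, Ph.D. thesis, ETH Z\"urich (2005), arXiv:quant-ph/0512258.
\bibitem{TRT} M.S. Tan, B. Regula, and M. Tomamichel, arXiv:2609.38306.
\end{thebibliography}

\end{document}
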